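\documentclass[12pt]{iopart}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\partial}
\newcommand{\LL}{{\cal L}}
\newcommand{\RR}{{\cal R}}
\newcommand{\DD}{{\cal D}}

\begin{document}
\title{Testing extra dimensions with eccentric binary pulsars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a binary pulsar can hide massless gravi-scalars behind a change of the inferred stellar masses. We allow any number of extra dimensions, any warping, any equation of state and strongly self-gravitating stars. We show that the couplings which could restore the periastron advance necessarily produce monopole radiation, so that a sufficiently eccentric binary with nearly equal masses decays faster than general relativity predicts. For equal masses and small scalar charge we find the optimal lower bound on the excess. It is positive precisely for eccentricities above $0.298$, and below this value there are five dimensional braneworlds which pass the test. Unequal masses are controlled by an exact bound on the scalar polarizability of a stable star. Agreement at the one per cent level for PSR~J1757$-$1854 then limits the charges of its stars to $0.11$ in all these models.
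\end{abstract}
\pacs{04.30.-w, 04.50.-h, 04.80.Cc, 97.60.Gb}
\maketitle

\section{Introduction}

If our Universe is a brane in a spacetime of higher dimension~\cite{ADD,RS}, the size and shape of the extra dimensions appear to us as scalar fields. Unless they acquire a mass, these gravi-scalars add to the Newtonian force and are radiated by binary systems. The orbital decay of a binary pulsar is therefore a test of the compactification.

Durrer and Kocian~\cite{DK} proposed this test for a five dimensional cylinder. They found an additional energy loss of about 20\% for PSR~B1913+16, and argued that every compact model with a massless gravi-scalar fails in a similar way. They also pointed out a gap. The stellar masses are themselves inferred with the help of general relativity, and different masses might fit the data in the higher dimensional theory. They considered this unlikely but did not exclude it. Du {\em et al}~\cite{Du} later treated circular orbits with flat toroidal extra dimensions. In five dimensions they found that the luminosity at given Keplerian masses is reduced by the factor $19/24$ (see also~\cite{Song}). These calculations give the stars their weak field scalar charge.

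Self-gravity and the determination of the masses are both included in the tensor-multi-scalar formalism of Damour and Esposito-Far\`ese~\cite{DEF92,DEF96}, on which we rely. Bounds are usually obtained from it by choosing a coupling function and some equations of state, and solving for the stars numerically~\cite{DEF96,Zhao}. Closest to our aim is the work of Horbatsch and Burgess~\cite{HB}, who left both arbitrary for a single scalar. From a fit to the double pulsar, whose mass ratio is measured directly, they limited the charges to $0.21$ at 68\% confidence. In the classical test, however, two timing parameters fix the masses and the decay is the third. Charged stars can pass this test for PSR~B1913+16 if one of the scalars is a ghost~\cite{DEF92}. To our knowledge, no general answer was known for theories without ghosts.

The difficulty is that the periastron advance also depends on the polarizabilities of the stars, the derivatives of their charges with respect to the scalar fields. These can be large and negative, and can be tuned to shift the inferred masses. Our argument is that nearly the same combination of polarizabilities fixes the amplitude of the monopole radiation. It enters the periastron advance linearly and the energy loss quadratically, so that the total effect has a minimum. For equal masses and a small common charge $\al$ we shall find
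\be
{\dot P_b\over \dot P_b^{\rm GR}}-1\;\ge\;\left[{35\over18}
-{5\,(1+{73\over24}e^2+{37\over96}e^4)\over 36\,e^2(1+{1\over4}e^2)}\right]\al^2
+{\cal O}(\al^4)~, \label{intro}
\ee
where $e$ is the eccentricity and the denominator on the left is computed from the masses which general relativity infers. The coefficient is optimal. It is positive exactly for $e>0.298$, and equals $1.21$ for PSR~B1913+16. Eq.~(\ref{intro}) is the limit of an inequality which holds for finite charges and unequal masses.

In Section~2 we derive this inequality and compare it with observations. Section~3 discusses what it means for extra dimensions. The two appendices contain the bound on the polarizability and the braneworlds which show that the threshold cannot be lowered.

We set $c=1$. The pulsar is star $A$ and its companion is star $B$. Scalar products of charges are taken with the metric on the space of scalar fields.

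\section{The orbital decay for spacetimes with any number of extra dimensions}

We consider compactifications with a flat four dimensional vacuum, in which matter couples only to the metric induced on our brane. The gravi-photons then have no source. We assume that the massive modes have ranges much shorter than the size of a neutron star, and that the remaining scalars $\varphi^a$ are massless and not ghosts. Whatever the internal geometry, the two-derivative action is
\be
S={1\over16\pi G}\int d^4x\sqrt{-g}\left(R-2\gamma_{ab}(\varphi)\,\dd_\mu\varphi^a\dd^\mu\varphi^b\right)
+S_m[A^2(\varphi)g_{\mu\nu}]~, \label{action}
\ee
with $\gamma_{ab}$ positive definite. We normalize $A=1$ at infinity and otherwise leave $A$ and $\gamma_{ab}$ arbitrary. For instance, $N$ Ricci-flat extra dimensions give $A=\exp(\al_0\varphi)$ with $\al_0^2=N/(N+2)$, where $\varphi$ is the volume modulus~\cite{Du}.

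At fixed baryon number, the mass $m_A$ and the moment of inertia $I_A$ of a star depend on the ambient scalar fields. The star enters the timing formula through
\be
\al_A=\nabla\ln m_A~,\qquad \beta_A=\nabla\nabla\ln m_A~,\qquad \kappa_A=-\nabla\ln I_A~,
\ee
where $\nabla$ is the covariant derivative of $\gamma_{ab}$. We call the vector $\al_A$ the charge and the symmetric matrix $\beta_A$ the polarizability. We write $M=m_A+m_B$, $X_{A,B}=m_{A,B}/M$, $X=X_B$, $\nu=X_AX_B$, $n=2\pi/P_b$ and
\be
G_{AB}=G(1+\al_A\cdot\al_B)~,\qquad v=(G_{AB}Mn)^{1/3}~.
\ee

We take the following results from Refs.~\cite{DEF92,DEF96}. They hold to leading order in $v^2\sim10^{-6}$ and to all orders in the self-gravity of the stars. The periastron advance is
\bea
\dot\omega={3nv^2\over1-e^2}\,W~, \nonumber\\
W={1-{1\over3}\al_A\cdot\al_B\over1+\al_A\cdot\al_B}
-{X_A\,\al_A\cdot\beta_B\al_A+X_B\,\al_B\cdot\beta_A\al_B\over6(1+\al_A\cdot\al_B)^2}~.\label{W}
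\eea
With $x_A$ the projected semi-major axis, the Einstein delay and the shape of the Shapiro delay are
\be
\gamma_E={e\over n}v^2X\left(X+{1+\al_B\cdot\kappa_A\over1+\al_A\cdot\al_B}\right)~,\qquad
s={nx_A\over Xv}~. \label{gs}
\ee
The orbital decay is
\bea
\dot P_b=-{192\pi\over5}\,{\nu v^5f(e)\over(1-e^2)^{7/2}}\;\LL~,\qquad
f(e)=1+{73\over24}e^2+{37\over96}e^4~, \label{Pdot}\\
(1+\al_A\cdot\al_B)\LL=1+{1\over6}|X_B\al_A+X_A\al_B|^2+{\lambda\over144}|Q|^2
+\DD|\Delta|^2+\cdots \label{L}
\eea
The four terms are the tensor quadrupole and the scalar quadrupole, monopole and dipole. Here $\Delta=\al_A-\al_B$ and
\bea
Q={5\over3}(\al_A+\al_B)-{2\over3}(X_A\al_A+X_B\al_B)
+{\beta_A\al_B+\beta_B\al_A\over1+\al_A\cdot\al_B}~,\label{Q}\\
\lambda={45\,e^2(1+e^2/4)\over4f(e)}~,\qquad
\DD={5(1+e^2/2)(1-e^2)\over96f(e)\,v^2}~.
\eea
The dots in (\ref{L}) stand for the post-Newtonian correction to the dipole term. It is of order $v^0$ and bilinear in $\Delta$ and the charges. The function $\lambda(e)$ is increasing, and exceeds 2 for $e\ge0.59$.

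General relativity has $W=\LL=1$. Suppose that $\dot\omega>0$ and a second parameter are measured, and denote by a subscript $0$ the values of $v$, $X$ and $\nu$ which general relativity infers from them. Eq.~(\ref{W}) gives $v^2=v_0^2/W$. The quantity tested by the observations is therefore
\be
\RR\equiv{\dot P_b\over\dot P_b^{\rm GR}}={\LL\over H}~,\qquad H=W^{5/2}\,{\nu_0\over\nu}~. \label{R}
\ee
The factor $H$ is the effect of determining the masses consistently, and it can dominate. For weakly gravitating bodies on the five dimensional cylinder the charges and $\kappa_A$ all equal $1/\sqrt3$, and the polarizabilities vanish. For $e=0$ this gives $\LL=19/24$, as in Ref.~\cite{Du}. For PSR~B1913+16, with $e=0.617$ and $X_0=0.4915$~\cite{WH}, it gives $\LL=0.818$ and $W=2/3$. The measured $\gamma_E$ then requires $X=0.360$, and $\RR=2.08$. This replaces the value $1.2$ of Ref.~\cite{DK}.

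We now bound $\RR$ from below without knowing the theory or the stars. For this we need one fact about the polarizability. In Appendix~A we show that a stable star of radius $R_A$ obeys
\be
\zeta_A\equiv{\al_A\cdot\beta_A\al_A\over\al_A^2(1+\al_A^2)}
\;\le\;\max\left\{{1\over6}\,,\;{R_A\over G(1+\al_A^2)m_A}\right\}~, \label{cap}
\ee
provided $-g_{00}\ge\exp(-2)$ at its surface. Let $B$ be a common upper bound for $\zeta_A$ and $\zeta_B$. The value $B=10$ covers radii up to 20~km at $1.35\,M_\odot$. We shall not need a lower bound.

Let $\al=(\al_A+\al_B)/2$ and
\be
\xi={\al^2\over1+\al^2}~,\qquad d=|X_A-X_B|~,\qquad \tau=-{1\over12}\left({8\over3}+\zeta_A+\zeta_B\right)~.
\ee
We first take $\Delta=0$, so that $\xi$ is the fraction of the Newtonian force which is due to the scalars. Eq.~(\ref{Q}) then gives $\al\cdot Q=-12\tau\al^2$. Since $\gamma_{ab}$ is positive, the Cauchy--Schwarz inequality yields $|Q|^2\ge144\tau^2\al^2$, and (\ref{L}) becomes
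\be
\LL\ge1-{5\over6}\xi+\lambda\xi\tau^2~. \label{L2}
\ee
In the same variables Eq.~(\ref{W}) reads
\be
W=1-{4\over3}\xi-{\xi\over6}\,(X_A\zeta_B+X_B\zeta_A)~. \label{W2}
\ee
The mean of $\zeta_A$ and $\zeta_B$ is $\bar\zeta=-{4\over3}-6\tau$. As both are at most $B$, we have $|\zeta_A-\zeta_B|/2\le B-\bar\zeta$, and hence
\[
X_A\zeta_B+X_B\zeta_A\ge\bar\zeta-d\,(B-\bar\zeta)~.
\]
Inserting this in (\ref{W2}) we obtain
\be
W-1\le\xi\left[(1+d)\tau-{10\over9}+bd\right]~,\qquad b={B\over6}+{2\over9}~. \label{W3}
\ee
Thus $W$ can be raised only by raising the monopole amplitude $\tau$. To eliminate $\tau$ we use, for any number $\mu\ge0$,
\[
\lambda\tau^2\ge\mu(1+d)\tau-{\mu^2(1+d)^2\over4\lambda}~.
\]
Combined with (\ref{L2}) and (\ref{W3}), this gives
\bea
\LL\ge1+\mu\,(W-1)+\xi\,\psi(\mu)\qquad\mbox{for all }\mu\ge0~, \label{main}\\
\psi(\mu)=\mu\left({10\over9}-bd\right)-{\mu^2(1+d)^2\over4\lambda}-{5\over6}~. \label{psi}
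\eea

Unequal charges do not spoil this inequality. Since $\DD\propto v^{-2}$, a binary with $\LL$ of order one has $\Delta={\cal O}(v)$. Replace $\al_A$ and $\al_B$ by $\al$ in $W$, in the products $\al_A^2\zeta_A$ and $\al_B^2\zeta_B$, and in all terms of $\LL$ except the leading dipole term. The resulting error in (\ref{main}) is at most $C|\Delta|(|\al|+|\Delta|)$, with $C$ independent of $v$. The dipole term compensates for it, because
\be
\DD|\Delta|^2-C|\Delta|\,(|\al|+|\Delta|)\ge-{C^2\al^2\over4(\DD-C)}={\cal O}(v^2)\,\al^2~.
\ee
This is of the order already neglected in (\ref{W}) and (\ref{L}). As always in the post-Newtonian expansion, $\al_{A,B}$ and $\beta_{A,B}$ are treated as bounded when $v\to0$.

We can now choose $\mu$ so that the first two terms of (\ref{main}) equal $H$. Whenever this value is non-negative, we find
\be
\RR\;\ge\;1+{\xi\,\psi(\mu)\over H}~,\qquad \mu={H-1\over W-1}~. \label{main2}
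\ee
Eqs.~(\ref{main}) and (\ref{main2}) are our main result. {\em They hold in every theory of the form (\ref{action}), for every equation of state and for charges of any size.}

Consider first equal masses. Then $d=0$, the bound (\ref{cap}) is not needed, and $H\le W^{5/2}$ whichever second parameter is used. Choosing $\mu=(W^{5/2}-1)/(W-1)$ in (\ref{main}), we obtain
\be
\RR\ge1+{\xi\over W^{5/2}}\left({10\mu\over9}-{\mu^2\over4\lambda}-{5\over6}\right)~. \label{equal}
\ee
For $0<W\le3$ we have $1\le\mu\le8$. On this interval the bracket is positive if $\lambda\ge2$, since it is concave and positive at both ends. The condition $W\le3$ only requires the Keplerian mass $G_{AB}M$ to exceed a fifth of its general relativistic value. Hence, for $e\ge0.59$, no charged pair of equal mass in this range reproduces the general relativistic decay.

For small charges $W\to1$ and $\mu\to5/2$. The bracket tends to $35/18-25/(16\lambda)$, which is Eq.~(\ref{intro}). It vanishes at $\lambda=45/56$, that is at
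\be
299\,e_*^4+1052\,e_*^2=96~,\qquad e_*=0.298~. \label{estar}
\ee

Both the coefficient and the threshold are optimal. Take one scalar and two identical weakly gravitating bodies. Their charge and polarizability are $\al_0=d\ln A/d\varphi$ and $\beta_0=d\al_0/d\varphi$, and $\kappa_A=\al_0$. Then (\ref{L2}) and (\ref{W3}) are equalities. By (\ref{gs}) we have $X_0={1\over2}+{\cal O}(\xi)$, so that $\nu_0/\nu=1+{\cal O}(\xi^2)$ and
\be
\RR=1+\xi\left({35\over18}-{5\over2}\tau+\lambda\tau^2\right)+{\cal O}(\xi^2)~,\qquad
\beta_0=-{4\over3}-6\tau+{\cal O}(\xi)~. \label{sharp}
\ee
The choice $\tau=5/(4\lambda)$ saturates (\ref{intro}). For $e<e_*$ the bracket has a simple positive zero. The implicit function theorem, applied to $(\RR-1)/\xi$, then gives for every small $\al_0$ a value of $\beta_0$ with $\RR=1$. In Appendix~B we realize these values in compact five dimensional braneworlds which satisfy the null energy condition in the bulk. The coincidence left open in Ref.~\cite{DK} therefore does occur, but only below $e_*$.

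Let us turn to the data. PSR~J1757$-$1854 has $e=0.606$, $X_0=0.51$ and a total mass of $2.73\,M_\odot$ in general relativity. Its Shapiro delay is well measured, so we can use $s$ as the second parameter. The precision of its radiative test is limited to about 0.3\% by the unknown distance~\cite{Cameron,Singha}, and we allow $\RR\le1.01$. We take $B=10$ and assume that the Keplerian mass of the pulsar is at least $1\,M_\odot$, which implies $W\le1.2$. Eq.~(\ref{gs}) gives
\be
X=X_0\sqrt W~,\qquad H={(1-X_0)\,W^2\over1-X_0\sqrt W}~. \label{Hs}
\ee
Expanding the denominator shows that $H$ is convex in $W$. Moreover $H\le W^2$ for $W\le1$. We apply (\ref{main}) in three steps, none of which assumes a small charge.

First, $\mu=0$ gives $\LL\ge1-5\xi/6$. For $\al^2\le1$ this is at least $7/12$, so $\RR\le1.01$ requires $W>3/4$. For larger charges we use the range of the Shapiro delay, $Gm_B$, which is $(1-\xi)/W$ times its general relativistic value. The data allow us to take this ratio above $0.8$. Then $\LL\ge1/6+2W/3$, and again $W>3/4$.

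Second, for $3/4\le W\le1.2$ we have $d\le0.12$. With $\lambda\ge2$ and $b=17/9$, Eq.~(\ref{psi}) gives $\psi(2)>0.3$ and $\psi(4)>0$. By convexity, $H\le1+3(W-1)$ on $[1,1.2]$ and $H\le1+2(W-1)$ on $[3/4,1]$. If $W\ge1$, the choice $\mu=4$ yields $1+4(W-1)\le1.01\,[1+3(W-1)]$, so that $W<1.011$. If $W\le1$, the choice $\mu=2$ yields $\LL\ge H+0.3\,\xi$. Hence $\xi\le1/30$, and the first step now gives $W>0.98$.

Third, for $0.98<W<1.011$ we have $d<0.03$ and $H<1.03$. The value of $\mu$ in (\ref{main2}) lies between $2.47$ and $2.55$, where $\psi>0.95$. Therefore $\xi<0.011$. Since $|\Delta|$ is at most of order $10^{-3}$, we conclude that
\be
|\al_A|\,,\;|\al_B|\;<\;0.11\qquad\mbox{for PSR~J1757$-$1854}~. \label{bound}
\ee

For PSR~B1913+16 the second parameter is $\gamma_E$, which involves $\kappa_A$. We have no general bound on this quantity, and can only give a conditional estimate. If $|\kappa_A|\le1$, then to first order in the charge (\ref{gs}) implies $d\le0.017+|\al|/2$, and so $\nu/\nu_0\ge1-0.017|\al|-\al^2/4$. With $\psi(5/2)\simeq0.9$ at $d=0.05$, the excess $\RR-1$ is at least about $0.65\,\al^2-0.017|\al|$. The measured $\RR=0.9983\pm0.0016$~\cite{WH} then limits small charges to $|\al|<0.07$ at two standard deviations.

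Finally, we return to $N$ Ricci-flat extra dimensions, now with real neutron stars. Here the charge follows from the scaling argument familiar in Brans--Dicke theory~\cite{Eardley}. Let $\bar m$ be the baryon number times the energy per baryon at zero pressure. In brane units the star has mass $m/A$ and the gravitational constant is $GA^2$. For a fixed equation of state, dimensional analysis therefore gives $m=A^{-2}F(A^3\bar m)$. Baryons added at the surface have their energy reduced by the surface redshift $z$, so $\dd m/\dd\bar m=1/(1+z)$. For a bound star, $m\le\bar m$, it follows that
\be
{\al_A\over\al_0}=3\,{\dd\ln m\over\dd\ln\bar m}-2\;\ge\;{3\over1+z}-2~.
\ee
Since $\al_0^2\ge1/3$, every star with $z\le0.35$ has $\al_A>0.128$, in conflict with (\ref{bound}). In general relativity this redshift corresponds to a radius of about 9~km for the masses in question. All unstabilized Ricci-flat compactifications are thus excluded by this one binary, for every equation of state which gives its stars a smaller redshift.

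\section{Conclusion}

We have shown that a change of the stellar masses cannot hide massless gravi-scalars from a sufficiently eccentric binary of nearly equal masses. The scalars reduce the quadrupole luminosity at given Keplerian masses, and they shift the masses inferred from the periastron advance. Suitable polarizabilities can cancel these effects against each other, but the same polarizabilities make the system radiate as a monopole. Above $e_*=0.298$ the cancellation is impossible for equal masses and small charges, and the orbit decays too fast. PSR~B1913+16 and PSR~J1757$-$1854 lie well above this threshold, and the double pulsar lies below it.

The internal geometry enters only through the form of the action (\ref{action}). The positivity of $\gamma_{ab}$ is used in the Cauchy--Schwarz inequality and in the sign of the dipole term, which explains why the example with a ghost in Ref.~\cite{DEF92} escapes. Our result does not cover scalars with ranges between the size of a star and the gravitational wavelength, nor models in which derivative self-interactions screen them.

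The deviation is bounded below by the charge of the stars, which need not be of order one. On the positive tension brane of the Randall--Sundrum model the coupling is exponentially small~\cite{GT}, and the charge of a very compact incompressible star can pass through zero~\cite{HB2}. The expectation of Ref.~\cite{DK} that all compact models give an effect of similar size must therefore be replaced by (\ref{main2}).

Much smaller limits than (\ref{bound}) are known under stronger assumptions. The Cassini experiment restricts the weak field coupling to $\al_0^2$ of order $10^{-5}$~\cite{Cassini}, but without a model this does not restrict the charge of a neutron star. For a quadratic $\ln A$, pulsars give $|\al_A|$ below about $0.006$~\cite{Zhao}. The present Shapiro delay of the double pulsar~\cite{Kramer} should also improve the limit of Ref.~\cite{HB} to a level comparable with ours, without involving radiation. What (\ref{main}) adds is a sign and an optimal coefficient for the radiative test itself, valid for any number of scalars and any coupling. Every improved measurement of an eccentric double neutron star can be inserted in it directly, with no calculation of stellar structure.

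\appendix

\section{An upper bound for the polarizability of a stable star}

We use the energy criterion for stability. A static spherical star is called stable if, for all asymptotic values $\varphi_\infty$ near the actual one, $m_A(\varphi_\infty)$ is the minimum of the ADM mass over nearby time-symmetric spherical initial data with the same baryon number and entropy. Any family of trial data then bounds $m_A$ from above, as in Dirichlet's principle of electrostatics. That $\beta_A$ stays moderate even for very large positive couplings has been seen numerically in particular models~\cite{MO}. We assume $\al_A\neq0$, since otherwise $\zeta_A$ is not needed.

\subsection*{Trial data}

Outside the star the scalars follow a geodesic of $\gamma_{ab}$, and the metric is Just's solution~\cite{Just,DEF92}. With $|\al_A|=\tan\theta$, $C=\cos\theta$ and $S=\sin\theta$, it can be written as
\be
ds^2=-\rme^{-2Cx}dt^2+r^2\left({dx^2\over\sinh^2x}+d\Omega^2\right)~,\qquad
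r={Gm\,\rme^{Cx}\over C\sinh x}~.
\ee
Spatial infinity is at $x=0$, and the geodesic distance of $\varphi(x)$ from $\varphi_\infty$ is $Sx$. The outward unit tangent to the geodesic at $\varphi_\infty$ is $\al_A/|\al_A|$. Let the surface be at $x=\eta$ and $r=R$. We put $U=C\eta$, so that $-g_{00}=\rme^{-2U}$ there, and we assume $U\le1$. For a typical neutron star $U\simeq0.2$.

Let $w$ be the derivative of $r$ with respect to proper distance at the surface, and let $D$ be the length of the geodesic. Then
\be
w=\cosh\eta-C\sinh\eta~,\qquad D=S\eta~,\qquad Gm=RC\,\rme^{-C\eta}\sinh\eta~. \label{surf}
\ee
We now keep the interior data fixed and move $\varphi_\infty$ along the same geodesic. Outside we attach the spatial slice of the Just solution with the same $R$ and $w$ and the new length $D$. Since $\varphi$, $r$ and $w$ are continuous, the Hamiltonian constraint holds everywhere. The baryon number and entropy are unchanged. Eq.~(\ref{surf}) gives the mass $m(D)$ of these data. Stability implies $m_A\le m(D)$, with equality at the original value of $D$. Comparing second derivatives along the geodesic, we obtain
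\be
{\al_A\cdot\beta_A\al_A\over\al_A^2}\le{d^2\ln m\over dD^2}~. \label{hess}
\ee

\subsection*{The second derivative}

Put $Z=C\coth\eta-1$. The condition $dw=0$ gives $dC=-Z\,d\eta$, that is $d\theta=Z\,d\eta/S$. Differentiating the other two relations in (\ref{surf}), we find
\be
dD={S^2+UZ\over S}\,d\eta~,\qquad d\ln m={S^2+UZ\over C}\,d\eta~.
\ee
The common factor $S^2+UZ=1-U+C^2(\eta\coth\eta-1)$ is positive, so $D$ is a good parameter. It follows that $d\ln m/dD=\tan\theta$ and
\be
{d^2\ln m\over dD^2}={Z\over C^2(S^2+UZ)}~.
\ee
This is at most $1/U$ if and only if $UZ\le C^2$, which is the same as $C(\eta\coth\eta-1)\le\eta$. The last inequality always holds, because $\eta\coth\eta\le1+\eta$. With (\ref{hess}) we arrive at
\be
\zeta_A\le{1\over(1+\al_A^2)\,U}~. \label{capU}
\ee

It remains to express $U$ through the radius. If $(1+\al_A^2)U>6$, then $\zeta_A<1/6$. Otherwise $\eta^2=(1+\al_A^2)U^2\le6U$, and (\ref{surf}) gives
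\[
{Gm_A\over R}=U\rme^{-U}\,{\sinh\eta\over\eta}\le U\rme^{-U+\eta^2/6}\le U~.
\]
In both cases Eq.~(\ref{cap}) follows.

\section{Five dimensional braneworlds with negative $\beta_0$}

We use the moduli space approximation for branes coupled to a bulk scalar $\chi$, developed in Ref.~\cite{PD} and compared with observations in Ref.~\cite{Palma}. In five dimensional Planck units the bulk Lagrangian is ${1\over2}R-{1\over2}(\dd\chi)^2-V(\chi)$. Each of the two boundaries contributes $K-{\cal T}(\chi)$, where $K$ is the trace of its extrinsic curvature. For the metric $dy^2+a^2(y)\eta_{\mu\nu}dx^\mu dx^\nu$ and $k=-a'/a$, the field equations are
\be
\chi'^2=3k'~,\qquad V={1\over2}\chi'^2-6k^2~.
\ee
Every function $k(y)$ with $k'>0$ thus defines a potential and a solution satisfying the null energy condition. Let the bulk be $Y\le y\le L$. The brane at $L$ is held in place by a steep potential. On our brane we choose ${\cal T}(\chi(y))=3k(y)$. Its junction conditions then hold for every $Y$, so that $Y$ is a massless gravi-scalar.

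Replacing $\eta_{\mu\nu}$ by $g_{\mu\nu}(x)$ and $Y$ by $Y(x)$ solves the equations up to terms with two four dimensional derivatives. We may therefore insert this ansatz in the action. The bulk integrand is ${1\over2}a^2R[g]+(a^4k)'$, and its second term cancels the boundary terms without derivatives. On our brane, $K$ and ${\cal T}$ contribute in addition $3ka^2(\dd Y)^2$ and $-{3\over2}ka^2(\dd Y)^2$. The four dimensional Lagrangian is
\be
{1\over2}\,\ell\,R[g]+{3\over2}\,ka^2(\dd Y)^2~,\qquad \ell=\int_Y^La^2\,dy~,
\ee
where $a$ and $k$ without argument are now evaluated at $Y$. Matter couples to $a^2g_{\mu\nu}$. Passing to the metric $\ell g_{\mu\nu}$ gives the form (\ref{action}), with
\be
A^2\propto{a^2\over\ell}~,\qquad d\varphi^2={3a^4\over4\ell^2}\,(1-u)\,dY^2~,\qquad u={2k\ell\over a^2}~.
\ee
There is no ghost, since
\[
a^2(1-u)=a^2(L)+2\int_Y^L[k(y)-k(Y)]\,a^2(y)\,dy>0~.
\]
From $d\ln A/dY=a^2(1-u)/2\ell$ and $du/dY=2k'\ell/a^2-2k(1-u)$ we obtain
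\be
\al_0^2={1-u\over3}~,\qquad
\beta_0={1\over2}\,{d\al_0^2\over d\ln A}={1\over3}-\al_0^2-{2k'\ell^2\over9\al_0^2a^4}~.
\ee
For constant $k$ this is the Randall--Sundrum result $\al_0^2={1\over3}\rme^{-2k(L-Y)}$~\cite{GT}. Starting from that case, let $k$ have any prescribed positive slope in a thin layer around $Y$, and a very small slope elsewhere. The change of $\al_0$ is then as small as we like and can be undone by adjusting $L$. Every pair with $0<\al_0^2<1/3$ and $\beta_0<1/3-\al_0^2$ is realized in this way, including those required in Eq.~(\ref{sharp}).

\end{document}
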